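\documentclass[reqno,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathbb V}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sfd}{\mathsf d}
\newcommand{\sfP}{\mathsf P}
\newcommand{\sfQ}{\mathsf Q}
\newcommand{\sfH}{\mathsf H}
\newcommand{\sfS}{\mathsf S}
\newcommand{\sfa}{\mathsf a}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\BE}{\mathrm{BE}}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\DC}{\mathrm{DC}_{reg}}
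\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dplus}{\frac{\mathrm d^+}{\mathrm dt}}

\title{Contraction at two speeds and curvature-dimension\\ conditions in metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that a metric measure space satisfies the metric Bakry--\'Emery condition $\BE(K,N)$ if and only if its Cheeger energy is quadratic and it satisfies the strong $\CD^*(K,N)$ condition. This theorem is due to Erbar--Kuwada--Sturm and to Ambrosio--Mondino--Savar\'e. Like both earlier proofs, ours starts from the case $N=\infty$. The dimension is then detected by two heat flows run at different speeds: by the triangle inequality, a contraction estimate for them is equivalent to the dimensional convexity of the entropy. We also recover the characterizations by weighted actions and by nonlinear diffusion, the latter by a reduction to the linear heat flow.
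\end{abstract}

\tableofcontents

\section{Introduction}

There are two established ways to say, without a smooth structure, that a space has Ricci curvature at least $K$ and dimension at most $N$. \textsc{Bakry--\'Emery} \cite{BE} require the Bochner inequality
\[
\Gamma_2(f)\ge K\,\Gamma(f)+\frac1N(Lf)^2
\]
for the generator $L$ of a diffusion. \textsc{Sturm} \cite{St06} and \textsc{Lott--Villani} \cite{LV} require convexity properties of entropies along optimal transport. We use the reduced form $\CD^*(K,N)$ of their condition, due to \textsc{Bacher--Sturm} \cite{BS}.

Both notions make sense in a metric measure space $(X,\sfd,\mm)$ whose Cheeger energy $\Ch$ is quadratic. For $N=\infty$ they define the same class, that of $\RCD(K,\infty)$ spaces \cite{AGSb,AGMR,AGSc}. In this class the heat flow $\sfH_t$ satisfies the evolution variational inequality (EVI)
\begin{equation}\label{eq:EVIK}
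\frac12\dplus W_2^2(\mu_t,\nu)\le \Ent(\nu)-\Ent(\mu_t)-\frac K2W_2^2(\mu_t,\nu)
\end{equation}
with $\mu_t=\sfH_t\mu$. For $1\le N<\infty$, \textsc{Erbar--Kuwada--Sturm} \cite{EKS} and \textsc{Ambrosio--Mondino--Savar\'e} \cite{AMS} proved that
\begin{equation}\label{eq:main}
\text{metric }\BE(K,N)\quad\Longleftrightarrow\quad \Ch\text{ is quadratic and strong }\CD^*(K,N)\text{ holds.}
\end{equation}
The second paper shows in addition that in these spaces the nonlinear diffusion $\partial_t\varrho=LP(\varrho)$ solves an EVI with a weighted action, for every regular pressure $P$ in McCann's class.

The purpose of this paper is to give a simpler proof of \eqref{eq:main} (Theorem~\ref{thm:main}) and of the nonlinear statement (Theorem~\ref{thm:main2}), in the generality of \cite{AMS}.

Both known proofs use the case $N=\infty$, and then carry out a dimensional version of its hardest analysis. In \cite{EKS} one implication rests on an action estimate for regularized curves of measures, moved by the heat flow under a time change that depends on the entropy. The other goes through a dimensional EVI, obtained by differentiating the entropy and the distance by means of Kantorovich potentials. In \cite{AMS} the action estimate is proved along the nonlinear diffusion. This requires its forward and backward linearizations, weighted Sobolev spaces, and stability results for weighted actions.

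Our observation is that \eqref{eq:EVIK} makes all these steps unnecessary. We use it only between nearby points of one geodesic, where the curvature term is negligible. Together with the triangle inequality, it then bounds from both sides the derivative of the distance between two heat flows. It follows in a few lines that the dimensional convexity of $\Ent$ is equivalent to
\begin{equation}\label{eq:introC}
\frac12\dplus W_2^2(\sfH_t\mu,\sfH_{e^\lambda t}\nu)\Big|_{t=0}\le\Big(\frac N4\lambda^2-KW_2^2(\mu,\nu)\Big)\int_0^1e^{\lambda s}\dd s\qquad\text{for all }\lambda\in\R .
\end{equation}
This estimate does not involve the entropy, and Kantorovich duality relates it to $\BE(K,N)$. Apart from classical tools, we import only the case $N=\infty$ and the uniqueness of optimal plans of \textsc{Rajala--Sturm} \cite{RS}. Neither involves a dimension bound, and \cite{EKS,AMS} use both.

Section~\ref{sec:euclid} explains \eqref{eq:introC} in Euclidean space. The rest of the paper has three parts.

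\medskip\centerline{\bf Part I}\smallskip
Section~\ref{sec:metric} proves, for any EVI flow in a geodesic space, that contraction at two speeds is equivalent to dimensional convexity. The argument descends from the proof by \textsc{Daneri--Savar\'e} \cite{DS} that EVI implies convexity. The closest earlier results are those of \textsc{Muratori--Savar\'e} \cite{MS}, who bound the derivative of the distance from one flow by a directional derivative of the functional and so improve the constant in an EVI, and of \textsc{Sturm} \cite{St21}, who relates the contraction rate of two heat flows of equal speed to the endpoint derivatives of the entropy. A Euclidean passage from contraction to dimensional convexity appears in \cite[Section~3.1]{BGGK}. To our knowledge, these ideas have not been used to prove \eqref{eq:main}.

\medskip\centerline{\bf Part II}\smallskip
Section~\ref{sec:prelim} states the imported results. Section~\ref{sec:CD} identifies the dimensional convexity of $\Ent$ with $\CD^*(K,N)$ and with weighted convexity. These equivalences are in \cite{EKS} and \cite{AMS} respectively, and we use the same method of restricting optimal plans, which goes back to \cite{St06,BS}. The parameter $\lambda$ shortens it by making the convexity inequality linear.

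\medskip\centerline{\bf Part III}\smallskip
Section~\ref{sec:BE} shows that \eqref{eq:introC} is equivalent to $\BE(K,N)$. Here the ideas are known: they are the gradient estimate of \textsc{Bakry--Ledoux} \cite{BL} and its duality with Wasserstein bounds at two times \cite{Kuw,BGL,EKS}. We include full proofs. Section~\ref{sec:ND} is not needed for \eqref{eq:main}. It obtains the nonlinear EVI by letting only the fraction $P(\varrho)/\varrho$ of the mass follow the heat flow, a splitting used for numerical purposes in \cite{BBR}. Section~\ref{sec:equiv} assembles the main theorems.

\section{Contraction at two speeds: the Euclidean picture}\label{sec:euclid}

This section is motivation only. Let $\sfS_t$ be the gradient flow of a smooth function $F$ on $\R^d$, and let $E(s)=F((1-s)x+sy)$. Then
\begin{equation}\label{eq:euclid}
\frac12\frac{\mathrm d}{\mathrm dt}|\sfS_tx-\sfS_{e^\lambda t}y|^2\Big|_{t=0}=E'(0)-e^\lambda E'(1)=-\int_0^1e^{\lambda s}(E''+\lambda E')\dd s .
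\end{equation}
Equal speeds detect $E''$, and different speeds detect $E''+\lambda E'$. Since
\begin{equation}\label{eq:legendre}
\frac{p^2}N=\sup_{\lambda\in\R}\Big(-\lambda p-\frac N4\lambda^2\Big),
\end{equation}
they control $E''-(E')^2/N$, the quantity bounded from below in dimensional convexity. The same formula, with $p=Lf$, produces the dimensional term of Bochner's inequality. What we need is a metric substitute for the first equality in \eqref{eq:euclid}.

\part{Gradient flows in geodesic spaces}

\section{Convexity and contraction for EVI flows}\label{sec:metric}

Throughout the paper $K\in\R$ and $N\in[1,\infty)$. Geodesics are minimizing, have constant speed, and are defined on $[0,1]$. We write $\mathrm d^+/\mathrm dt$ for the upper right Dini derivative, and set
\[
I_\kappa(t):=\int_0^te^{\kappa r}\dd r,\qquad \theta(\lambda):=\int_0^1e^{\lambda s}\dd s .
\]

\subsection{Dimensional convexity on an interval}

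Let $\mathscr C$ be the class of continuous $E:[0,1]\to\R$ such that $E(s)+Cs^2$ is convex for some $C$. The one-sided derivatives $E'_\pm$ exist, with $E'_+(0)<+\infty$ and $E'_-(1)>-\infty$. Differential inequalities are meant in the sense of distributions on $(0,1)$. The distortion coefficients are
\[
\sigma^{(s)}_\kappa(\delta):=\frac{\sin(s\delta\sqrt\kappa)}{\sin(\delta\sqrt\kappa)}\quad\text{if }0<\kappa\delta^2<\pi^2,\qquad
\sigma^{(s)}_\kappa(\delta):=\frac{\sinh(s\delta\sqrt{-\kappa})}{\sinh(\delta\sqrt{-\kappa})}\quad\text{if }\kappa\delta^2<0,
\]
with value $s$ if $\kappa\delta^2=0$ and $+\infty$ if $\kappa\delta^2\ge\pi^2$.

\begin{lemma}[$(k,N)$-convexity]\label{le:ode}
For $E\in\mathscr C$, $k\in\R$ and $J:=e^{-E/N}$, the following are equivalent. When they hold we call $E$ \emph{$(k,N)$-convex}.
\begin{enumerate}[\rm(a)]
\item $E''\ge k+(E')^2/N$.
\item $E''+\lambda E'\ge k-N\lambda^2/4$ for every real (or every rational) $\lambda$.
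\item $J''+(k/N)J\le0$.
\item For all $0\le r_0<r_1\le1$ and $s\in(0,1)$,
\[
J((1-s)r_0+sr_1)\ge\sigma^{(1-s)}_{k/N}(r_1-r_0)J(r_0)+\sigma^{(s)}_{k/N}(r_1-r_0)J(r_1).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
$E''$ is a measure with nonnegative singular part. Hence (a) and (b) are conditions on its density, and they agree by \eqref{eq:legendre}. The identity $J''=-\frac JN(E''-(E')^2/N)$ gives (a)$\Leftrightarrow$(c). Finally (c)$\Leftrightarrow$(d) is the classical Sturm comparison, see \cite[Theorem~14.28]{Vil} and \cite[Section~2.2]{EKS}. Since $J>0$ on $[0,1]$, each of (c) and (d) forces $k/N<\pi^2$.
\end{proof}

\subsection{The first variation of the distance}

\begin{definition}[EVI flow]\label{def:EVI}
Let $(Y,W)$ be a geodesic metric space, and let $F:Y\to\R$ be such that $s\mapsto F(x_s)$ belongs to $\mathscr C$ for every geodesic $(x_s)$. A semigroup $(\sfS_t)_{t\ge0}$ on $Y$ with continuous trajectories is an \emph{EVI flow} of $F$ if, for some $\Lambda\in\R$,
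\begin{equation}\label{eq:EVI}
\frac12\dplus W^2(\sfS_tx,z)\Big|_{t=0}\le F(z)-F(x)-\frac\Lambda2W^2(x,z)\qquad\text{for all }x,z\in Y .
\end{equation}
\end{definition}

The choice $z=x$ gives
\begin{equation}\label{eq:small}
W^2(\sfS_tx,x)=o(t)\qquad\text{as }t\downarrow0 .
\end{equation}

\begin{lemma}[First variation]\label{le:var}
Let $\sfS$ be an EVI flow of $F$, let $(x_s)$ be a geodesic, and put $E(s):=F(x_s)$. For $a,b\ge0$ and $0\le r<s\le1$ let $w(t):=\frac12W^2(\sfS_{at}x_r,\sfS_{bt}x_s)$. Then, with $0\cdot\infty=0$,
\begin{align}
\limsup_{t\downarrow0}\frac{w(t)-w(0)}{(s-r)t}&\le aE'_+(r)-bE'_-(s),\label{eq:upper}\\
\liminf_{t\downarrow0}\frac{w(t)-w(0)}{(s-r)t}&\ge aE'_-(r)-bE'_+(s)\qquad\text{if }0<r<s<1.\label{eq:lower}
\end{align}
\end{lemma}
\begin{proof}
Let $\delta:=W(x_0,x_1)$. If $\delta=0$, all terms vanish by \eqref{eq:small}. Otherwise, for $p\ne q$ in $[0,1]$, inequality \eqref{eq:EVI} reads
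\begin{equation}\label{eq:pq}
\delta\,\dplus W(\sfS_tx_p,x_q)\Big|_{t=0}\le\frac{E(q)-E(p)}{|q-p|}-\frac\Lambda2|q-p|\delta^2 .
\end{equation}
For small $h>0$ we have the two triangle inequalities
\begin{align*}
W(\sfS_{at}x_r,\sfS_{bt}x_s)&\le W(x_{r+h},x_{s-h})+W(\sfS_{at}x_r,x_{r+h})+W(\sfS_{bt}x_s,x_{s-h}),\\
W(\sfS_{at}x_r,\sfS_{bt}x_s)&\ge W(x_{r-h},x_{s+h})-W(\sfS_{at}x_r,x_{r-h})-W(\sfS_{bt}x_s,x_{s+h}),
\end{align*}
the second when $0<r<s<1$. Both are equalities at $t=0$, with common value $(s-r)\delta$. Subtract this value, multiply by $\delta/t$, and let $t\downarrow0$ using \eqref{eq:pq}. Letting then $h\downarrow0$ gives \eqref{eq:upper} and \eqref{eq:lower}.
\end{proof}

\begin{theorem}[Convexity is equivalent to contraction at two speeds]\label{thm:metric}
For an EVI flow $\sfS$ of $F$ the following are equivalent.
\begin{enumerate}[\rm(i)]
\item For every geodesic $(x_s)$, the function $s\mapsto F(x_s)$ is $(KW^2(x_0,x_1),N)$-convex.
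\item For all $x,y\in Y$ and $\lambda\in\R$,
\begin{equation}\label{eq:C}
\frac12\dplus W^2(\sfS_tx,\sfS_{e^\lambda t}y)\Big|_{t=0}\le\theta(\lambda)\Big(\frac N4\lambda^2-KW^2(x,y)\Big).
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
Keep the notation $E,\delta$. Multiplying Lemma~\ref{le:ode}(b) by $e^{\lambda s}$, we see that (i) means
\begin{equation}\label{eq:mono}
e^{\lambda r}E'(r)-e^{\lambda s}E'(s)\le\Big(\frac N4\lambda^2-K\delta^2\Big)\int_r^se^{\lambda z}\dd z
\end{equation}
for all $\lambda$ and all differentiability points $0<r<s<1$ of $E$.

Assume (i) and take a geodesic from $x$ to $y$. Let $r\downarrow0$ and $s\uparrow1$ in \eqref{eq:mono}. Then \eqref{eq:upper}, with $a=1$ and $b=e^\lambda$, gives \eqref{eq:C}.

Assume (ii). Apply \eqref{eq:C} to $x_r,x_s$, with $\lambda(s-r)$ in place of $\lambda$ and $e^{\lambda r}t$ in place of $t$. For $a=e^{\lambda r}$ and $b=e^{\lambda s}$ we get
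\[
\limsup_{t\downarrow0}\frac{w(t)-w(0)}{(s-r)t}\le(s-r)e^{\lambda r}\theta(\lambda(s-r))\Big(\frac N4\lambda^2-K\delta^2\Big).
\]
The right-hand side is that of \eqref{eq:mono}, so \eqref{eq:lower} gives \eqref{eq:mono}.
\end{proof}

\part{Entropy and curvature in metric measure spaces}

\section{Preliminaries}\label{sec:prelim}

As in \cite{AMS}, a \emph{metric measure space} $(X,\sfd,\mm)$ is a complete separable metric space with a Borel measure of full support such that $\mm(B_r(\bar x))\le Ae^{Br^2}$ for all $r>0$, for some $\bar x\in X$ and $A,B\ge0$.

\subsection{The Cheeger energy and the Hopf--Lax formula}

For this subsection see \cite{AGSa,AGSb}. Let $|\mathrm Df|$ be the local Lipschitz constant of $f$. The Cheeger energy $\Ch$ is the $L^2(\mm)$-relaxation of $\frac12\int|\mathrm Df|^2\dd\mm$ from bounded Lipschitz functions. On its domain $\V$ it equals $\frac12\int|\mathrm Df|_w^2\dd\mm$. The minimal weak gradient $|\mathrm Df|_w$ is local, it is at most $|\mathrm Df|$ for Lipschitz $f$, and
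\begin{equation}\label{eq:dense}
\text{for }f\in\V\text{ there are }f_n\in\Lip_b\cap L^2\text{ with }f_n\to f\text{ and }|\mathrm Df_n|\to|\mathrm Df|_w\text{ in }L^2 .
\end{equation}
If $\Ch$ is quadratic, then $\V$ is a Hilbert space and $2\Ch$ is a Dirichlet form with carr\'e du champ $\Gamma(f)=|\mathrm Df|_w^2$. We denote by $L$ its generator and by $\sfP_t$ its symmetric, mass preserving Markov semigroup, which acts on every $L^p$.

\begin{definition}[Bakry--\'Emery condition]
Let $\Ch$ be quadratic. The condition $\BE(K,N)$ requires
\begin{equation}\label{eq:BE}
\mathbf\Gamma_2(f;\varphi):=\int\Big(\frac12\Gamma(f)L\varphi-\Gamma(f,Lf)\varphi\Big)\dd\mm\ge\int\Big(K\Gamma(f)+\frac1N(Lf)^2\Big)\varphi\dd\mm
\end{equation}
for all $f,\varphi\in D(L)$ with $Lf\in\V$, $\varphi\ge0$ and $\varphi,L\varphi\in L^\infty$. For $\BE(K,\infty)$ the last term is omitted. The space satisfies the \emph{metric} condition if $\Ch$ is quadratic, \eqref{eq:BE} holds, and every bounded $f\in\V$ with $\Gamma(f)\le1$ has a $1$-Lipschitz representative.
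\end{definition}

For $f\in\Lip_b(X)$ let $\sfQ_sf(x):=\inf_y\{f(y)+\sfd^2(x,y)/2s\}$ and $\sfQ_0f:=f$. This function is Lipschitz in $(s,x)$, and for each $x$
\begin{equation}\label{eq:HJ}
\partial_s\sfQ_sf(x)+\frac12|\mathrm D\sfQ_sf|^2(x)\le0\qquad\text{for a.e. }s>0 .
\end{equation}
On the Wasserstein space $(\mathscr P_2(X),W_2)$, Kantorovich duality states that
\begin{equation}\label{eq:kant}
\frac12W_2^2(\mu,\nu)=\sup\Big\{\int\sfQ_1f\dd\nu-\int f\dd\mu:\ f\text{ Lipschitz with bounded support}\Big\}.
\end{equation}

\subsection{Curvature-dimension conditions}

Every $W_2$-geodesic has the form $\mu_s=(\mathrm e_s)_\sharp\pi$, where $\mathrm e_s(\gamma)=\gamma_s$ and $\pi$ is an \emph{optimal plan}: a probability measure on the geodesics of $X$ with $\int|\dot\gamma|^2\dd\pi=W_2^2(\mu_0,\mu_1)$ \cite{Lis}. Here $|\dot\gamma|=\sfd(\gamma_0,\gamma_1)$. We write $\varrho_s$ for the density of the absolutely continuous part of $\mu_s$.

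The entropy $\Ent(\varrho\mm)=\int\varrho\log\varrho\dd\mm$, set to $+\infty$ on other measures, is lower semicontinuous on $\mathscr P_2(X)$ and never $-\infty$. Let $\cD\subset\mathscr P_2(X)$ be the set where it is finite. Let $\cD_b\subset\cD$ consist of the measures with bounded density and bounded support; it is dense in $\mathscr P_2(X)$.

\begin{definition}[$\CD(K,\infty)$ and $\CD^*(K,N)$]
$\CD(K,\infty)$ requires that any $\mu_0,\mu_1\in\cD$ be joined by an optimal plan such that, for $s\in(0,1)$,
\begin{equation}\label{eq:CDinf}
\Ent(\mu_s)\le(1-s)\Ent(\mu_0)+s\,\Ent(\mu_1)-\frac K2s(1-s)W_2^2(\mu_0,\mu_1).
\end{equation}
$\CD^*(K,N)$ requires that any $\mu_0,\mu_1\ll\mm$ with bounded support be joined by an optimal plan such that, for $s\in(0,1)$ and $M\ge N$,
\begin{equation}\label{eq:CDS}
\int_{\{\varrho_s>0\}}\varrho_s^{1-1/M}\dd\mm\ge\int\Big(\sigma^{(1-s)}_{K/M}(|\dot\gamma|)\varrho_0^{-1/M}(\gamma_0)+\sigma^{(s)}_{K/M}(|\dot\gamma|)\varrho_1^{-1/M}(\gamma_1)\Big)\dd\pi .
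\end{equation}
The \emph{strong} conditions require in addition that every optimal plan between such measures satisfy the inequality.
\end{definition}

We recall a classical fact \cite{St06} with its proof.

\begin{lemma}\label{le:Minf}
$\CD^*(K,N)$ implies $\CD(K,\infty)$.
\end{lemma}
\begin{proof}
Let $\mu_0,\mu_1\in\cD_b$. As $M\to\infty$ we have $M(1-\int\varrho_s^{1-1/M}\dd\mm)\to\Ent(\mu_s)$ by monotone convergence, and $M(s-\sigma^{(s)}_{K/M}(\delta))\to\frac K6(s^3-s)\delta^2$ locally uniformly in $\delta$. So \eqref{eq:CDS} yields \eqref{eq:CDinf}. General endpoints in $\cD$ are approximated, in $W_2$ and in entropy, by normalized truncations. The corresponding geodesics have bounded entropies and uniformly integrable second moments, so they lie in a compact subset of $\mathscr P_2(X)$. Ascoli's theorem and lower semicontinuity conclude the proof.
\end{proof}

\subsection{The dimension-free theory}

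These are the two results we import.

\begin{theorem}[\cite{AGSb,AGMR} and {\cite[Corollary~4.18]{AGSc}}]\label{thm:RCD}
The following are equivalent, and define $\RCD(K,\infty)$ spaces.
\begin{enumerate}[\rm(a)]
\item $\Ch$ is quadratic and $\CD(K,\infty)$ holds.
\item The metric $\BE(K,\infty)$ condition holds.
\item Every $\mu\in\cD$ is the starting point of a continuous curve $(\mu_t)$ in $\cD$ satisfying \eqref{eq:EVIK} for all $t\ge0$ and $\nu\in\cD$.
\end{enumerate}
Such a space is strong $\CD(K,\infty)$, and the curve in {\rm(c)} is $\sfH_t(\varrho\mm):=(\sfP_t\varrho)\mm$. The map $\sfH_t$ extends to an $e^{-Kt}$-Lipschitz map of $\mathscr P_2(X)$. For bounded Borel $f$, the function $x\mapsto\int f\dd\sfH_t\delta_x$ is a representative of $\sfP_tf$.
\end{theorem}

\begin{theorem}[\cite{RS}]\label{thm:RS}
In a strong $\CD(K,\infty)$ space, two absolutely continuous measures in $\mathscr P_2(X)$ are joined by exactly one optimal plan $\pi$. All its marginals $\mu_s$ are absolutely continuous, and $\gamma$ is $\pi$-a.e.\ a Borel function of $\gamma_0$.
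\end{theorem}

\section{The $\CD^*(K,N)$ condition and convexity of entropies}\label{sec:CD}

In this section $(X,\sfd,\mm)$ is a strong $\CD(K,\infty)$ space. By Theorem~\ref{thm:RS}, $\CD^*(K,N)$ then coincides with its strong form.

\subsection{Densities along geodesics}

Let $\pi$ be as in Theorem~\ref{thm:RS} and put $\ell_s(\gamma):=\log\varrho_s(\gamma_s)$. Applying that theorem from $\mu_s$ to $\mu_0$ and from $\mu_s$ to $\mu_1$, we see that $\gamma$ is $\pi$-a.e.\ a Borel function of $\gamma_s$, for each $s$.

Let $g\ge0$ be bounded with $\int g\dd\pi=1$. The plan $g\pi$ is again optimal. Since $g$ is a function of $\gamma_s$, its marginals $\mu^g_s=\varrho^g_s\mm$ satisfy $\varrho_s^g(\gamma_s)=g(\gamma)\varrho_s(\gamma_s)$. Thus reweighting replaces $\ell_s$ by $\ell_s+\log g$. If $\mu_0,\mu_1\in\cD$, then $\ell_s\in L^1(\pi)$ and
\begin{equation}\label{eq:weight}
\Ent(\mu_s^g)=\int\ell_s\,g\dd\pi+\int g\log g\dd\pi,\qquad W_2^2(\mu_0^g,\mu_1^g)=\int|\dot\gamma|^2g\dd\pi .
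\end{equation}
We write $\pi_A$ for the plan with $g=\mathbf 1_A/\pi(A)$. The sets
\[
A_n:=\{\gamma:\ \varrho_i(\gamma_i)\le n\text{ and }\sfd(\gamma_i,\bar x)\le n\text{ for }i=0,1\}
\]
exhaust $\pi$, and $\pi_{A_n}$ has endpoints in $\cD_b$.

\begin{lemma}[Continuous representatives]\label{le:ell}
Let $\mu_0,\mu_1\in\cD$. After changing each $\ell_s$ on a null set, for $\pi$-a.e.\ $\gamma$ the function $\ell:s\mapsto\ell_s(\gamma)$ belongs to $\mathscr C$ and satisfies $\ell''\ge K|\dot\gamma|^2$. Moreover $\sup_s|\ell_s|\in L^1(\pi)$. Consequently $s\mapsto\Ent(\mu_s)$ belongs to $\mathscr C$, and the $\varrho_s$ are uniformly bounded if $\mu_0,\mu_1\in\cD_b$.
\end{lemma}
\begin{proof}
Apply \eqref{eq:CDinf} to every $\pi_A$ on every rational subinterval, and use \eqref{eq:weight}. Since $A$ is arbitrary, $\ell_s-\frac K2s^2|\dot\gamma|^2$ is convex on $\mathbb Q\cap[0,1]$ for a.e.\ $\gamma$. Hence the restriction of $\ell$ to $\mathbb Q\cap(0,1)$ extends to some $\bar\ell\in\mathscr C$ with $\bar\ell''\ge K|\dot\gamma|^2$, and
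\[
\bar\ell_0\le\ell_0,\qquad\bar\ell_1\le\ell_1,\qquad\sup_s|\bar\ell_s|\le C\big(|\ell_0|+|\ell_{1/2}|+|\ell_1|+|\dot\gamma|^2\big).
\]
For $s\in(0,1)$, the same argument on $\mathbb Q\cup\{s\}$ shows that $\bar\ell_s=\ell_s$ a.e. For $i=0,1$, lower semicontinuity gives $\int\bar\ell_i\dd\pi=\lim_{s\to i}\Ent(\mu_s)\ge\int\ell_i\dd\pi$, so $\bar\ell_i=\ell_i$ a.e. The last assertion follows from $\ell_s\le\max\{\ell_0,\ell_1\}+|K||\dot\gamma|^2$.
\end{proof}

In particular, in an $\RCD(K,\infty)$ space, $\sfH$ is an EVI flow of $\Ent$ on $(\cD,W_2)$ in the sense of Definition~\ref{def:EVI}.

\subsection{Regular entropies and weighted actions}

Following \cite{AMS}, the class $\DC(N)$ consists of the functions $U(r)=r\int_1^rP(z)z^{-2}\dd z$ whose pressure $P\in C^1([0,\infty))$ satisfies, for some $\sfa>0$,
\[
P(0)=0,\qquad\sfa\le P'\le\sfa^{-1},\qquad rP'(r)\ge(1-1/N)P(r).
\]
We use the variable $z=\log r$. The function $V(z):=e^{-z}U(e^z)$ is $C^2$, and
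\begin{equation}\label{eq:V}
V(0)=0,\qquad V'(z)=e^{-z}P(e^z)\in[\sfa,\sfa^{-1}],\qquad V''\ge-V'/N .
\end{equation}
So $\cU(\varrho\mm):=\int U(\varrho)\dd\mm$ has the same domain $\cD$ as $\Ent$. For the optimal plan between $\mu_0,\mu_1\in\cD$ we have $\cU(\mu_s)=\int V(\ell_s)\dd\pi$, and we set
\[
\Theta_s:=\int\frac{P(\varrho_s(\gamma_s))}{\varrho_s(\gamma_s)}|\dot\gamma|^2\dd\pi=\int V'(\ell_s)|\dot\gamma|^2\dd\pi,\qquad\cA(\mu_0,\mu_1):=\int_0^1(1-s)\Theta_s\dd s .
\]
The weighted actions of \cite{AMS} are $\cA$ and the integral of $\Theta_s$ against the Green function $G(s,t):=\min\{s(1-t),t(1-s)\}$.

\begin{theorem}[Characterizations of $\CD^*(K,N)$]\label{thm:CD}
The following are equivalent. In {\rm[CD2]--[CD4]}, $\pi$ ranges over all optimal plans with endpoints in $\cD$.
\begin{enumerate}
\item[\rm{[CD1]}] $\CD^*(K,N)$ holds.
\item[\rm{[CD2]}] $s\mapsto\Ent(\mu_s)$ is $(KW_2^2(\mu_0,\mu_1),N)$-convex.
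\item[\rm{[CD3]}] $s\mapsto\ell_s(\gamma)$ is $(K|\dot\gamma|^2,N)$-convex for $\pi$-a.e.\ $\gamma$.
\item[\rm{[CD4]}] For all $U\in\DC(N)$ and $t\in[0,1]$,
\begin{equation}\label{eq:wconv}
\cU(\mu_t)\le(1-t)\cU(\mu_0)+t\,\cU(\mu_1)-K\int_0^1G(s,t)\Theta_s\dd s .
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
[CD2]$\Leftrightarrow$[CD3]. By \eqref{eq:weight} and Lemma~\ref{le:ode}(b), condition [CD2] for $\pi_A$ says that
\[
\int_A\int_0^1\Big(\ell_s(\zeta''-\lambda\zeta')-\Big(K|\dot\gamma|^2-\frac N4\lambda^2\Big)\zeta\Big)\dd s\dd\pi\ge0
\]
for all rational $\lambda$ and all $\zeta$ in a countable $C^2$-dense family of nonnegative test functions. This holds for every $A$ exactly when the inner integrals are nonnegative $\pi$-a.e., which is [CD3].

[CD1]$\Rightarrow$[CD3]. Apply \eqref{eq:CDS} with $M=N$ to $\pi_A$, for $A\subset A_n$, on a time interval $[r_0,r_1]$. The factor $\pi(A)^{1/N}$ cancels. What remains is the integral over $A$ of the inequality in Lemma~\ref{le:ode}(d), with $J=e^{-\ell/N}$ and $k=K|\dot\gamma|^2$; its left-hand side is finite because the supports are bounded. Since $A$ and $n$ are arbitrary, (d) holds $\pi$-a.e.\ for all rational $r_0,r_1,s$, and then for all values by continuity.

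[CD3]$\Rightarrow$[CD1]. Let $\pi$ join two absolutely continuous measures with bounded support, and let $M\ge N$. A $(k,N)$-convex function is $(k,M)$-convex. So [CD3] for the plans $\pi_{A_n}$ gives inequality (d) for $e^{-\ell/M}$, with $r_0=0$ and $r_1=1$, for $\pi$-a.e.\ $\gamma$. Its integral is \eqref{eq:CDS}.

[CD3]$\Rightarrow$[CD4]. By \eqref{eq:V}, $(V\circ\ell)''=V'(\ell)\ell''+V''(\ell)(\ell')^2\ge V'(\ell)(\ell''-(\ell')^2/N)$. Hence
\begin{equation}\label{eq:Vell}
(V\circ\ell)''\ge K|\dot\gamma|^2V'(\ell)\qquad\text{for $\pi$-a.e. }\gamma .
\end{equation}
Integrating against $G(\cdot,t)$ and then against $\pi$ gives \eqref{eq:wconv}.

[CD4]$\Rightarrow$[CD3]. Let $c=\pi(A)>0$. The pressure $P(cr)/c$ is admissible and corresponds to $V(\cdot+\log c)-V(\log c)$. Apply \eqref{eq:wconv} with this pressure to $\pi_A$, whose logarithmic density is $\ell-\log c$, on all rational subintervals. As $A$ is arbitrary, \eqref{eq:Vell} follows. Now choose
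\[
P_n(r):=\frac rn+\frac r{1/n+r^{1/N}} .
\]
These pressures are admissible, and $V_n(z)\to N(1-e^{-z/N})$ in $C^1_{\rm loc}(\R)$. In the limit \eqref{eq:Vell} becomes Lemma~\ref{le:ode}(c).
\end{proof}

\begin{remark}[Other entropies]
By mollification, [CD3] gives \eqref{eq:Vell} for every $V\in C^{1,1}_{\rm loc}$ with $V'\ge0$ and $V''\ge-V'/N$. So \eqref{eq:wconv} holds in the whole McCann class whenever its integrals converge absolutely. For the R\'enyi entropy, $V(z)=N(1-e^{-z/N})$, the shifted functions in the last step are multiples of $V$. Hence \eqref{eq:wconv} for this single entropy, with endpoints in $\cD_b$, already implies [CD3].
\end{remark}

\part{Bochner's inequality and diffusion}

\section{The Bakry--\'Emery condition and contraction}\label{sec:BE}

In this section $(X,\sfd,\mm)$ is an $\RCD(K,\infty)$ space.

\subsection{The gradient estimate}

We say that the \emph{gradient estimate} holds if there is a continuous $c:(0,\infty)\to(0,\infty)$, with $c(t)/t\to1$ as $t\downarrow0$, such that
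\begin{equation}\label{eq:BL}
e^{2Kt}\Gamma(\sfP_tf)+\frac{2c(t)}N(L\sfP_tf)^2\le\sfP_t\Gamma(f)\quad\mm\text{-a.e.},\qquad\text{for all }f\in\V,\ t>0 .
\end{equation}

\begin{lemma}\label{le:BL}
$\BE(K,N)$ is equivalent to the gradient estimate.
\end{lemma}
\begin{proof}
Assume $\BE(K,N)$. Let $f\in\V$ and let $\varphi$ be as in \eqref{eq:BE}. The function $\Phi(r):=\int\Gamma(\sfP_{t-r}f)\sfP_r\varphi\dd\mm$ is continuous on $[0,t]$. On $(0,t)$, by \eqref{eq:BE} and Jensen's inequality for $\sfP_r$,
\[
\Phi'(r)=2\mathbf\Gamma_2(\sfP_{t-r}f;\sfP_r\varphi)\ge2K\Phi(r)+\frac2N\int(L\sfP_tf)^2\varphi\dd\mm .
\]
Integration gives \eqref{eq:BL} tested against $\varphi$, with $c=I_{2K}$. This suffices, since any nonnegative $\psi\in L^2\cap L^\infty$ is the weak$^*$ limit of the admissible functions $\frac1\eps\int_0^\eps\sfP_r\psi\dd r$.

Conversely, let $f,\varphi$ be as in \eqref{eq:BE}. Integrate \eqref{eq:BL} against $\varphi$, subtract $\int\Gamma(f)\varphi\dd\mm$, and divide by $2t$. As $t\downarrow0$ we have $(\sfP_tf-f)/t\to Lf$ in $\V$ and $(\sfP_t\varphi-\varphi)/t\to L\varphi$ weakly$^*$ in $L^\infty$. The limit is \eqref{eq:BE}.
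\end{proof}

\subsection{Duality}

\begin{proposition}\label{pr:BLC}
The gradient estimate implies \eqref{eq:C} for $\sfH$ on $(\cD,W_2)$.
\end{proposition}
\begin{proof}
Let $(\mu_s)$ join $\mu_0,\mu_1\in\cD_b$ and put $\delta:=W_2(\mu_0,\mu_1)$. The densities $\varrho_s$ are uniformly bounded (Lemma~\ref{le:ell}) and vanish outside a fixed ball. They are therefore continuous in $s$, weakly in $L^2$ and weakly$^*$ in $L^\infty$. For $u\in\V$ and $s<s'$,
\begin{equation}\label{eq:ug}
\Big|\int u\dd\mu_{s'}-\int u\dd\mu_s\Big|\le\delta\int_s^{s'}\Big(\int\Gamma(u)\dd\mu_r\Big)^{1/2}\dd r .
\end{equation}
Indeed, for Lipschitz $u$ this holds with $|\mathrm Du|^2$ in place of $\Gamma(u)$, by integration along the optimal plan, and \eqref{eq:dense} gives the general case.

Fix $t>0$, $\lambda\in\R$ and a Lipschitz $f$ with bounded support. Put $\tau=\tau(s):=te^{\lambda s}$ and $u_s:=\sfP_{\tau}\sfQ_sf$. The curve $(u_s)$ is Lipschitz in $L^2$ and bounded in $\V$. By \eqref{eq:HJ} and \eqref{eq:BL}, for a.e.\ $s$,
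\begin{align*}
\partial_su_s\le\lambda\tau Lu_s-\frac12\sfP_\tau\Gamma(\sfQ_sf)
&\le\lambda\tau Lu_s-\frac{c(\tau)}N(Lu_s)^2-\frac{e^{2K\tau}}2\Gamma(u_s)\\
&\le\frac{N\lambda^2\tau^2}{4c(\tau)}-\frac{e^{2K\tau}}2\Gamma(u_s).
\end{align*}
By \eqref{eq:ug} the function $\eta(s):=\int u_s\dd\mu_s$ is Lipschitz. Split its increment as $\int(u_{s+h}-u_s)\dd\mu_{s+h}+\int u_s\dd(\mu_{s+h}-\mu_s)$. The weak continuity of $\varrho_s$ gives, for a.e.\ $s$,
\[
\eta'(s)\le\int\partial_su_s\dd\mu_s+\delta\Big(\int\Gamma(u_s)\dd\mu_s\Big)^{1/2}\le\frac{N\lambda^2\tau^2}{4c(\tau)}+\frac{e^{-2K\tau}}2\delta^2 .
\]
Integrate in $s$ and take the supremum over $f$. By \eqref{eq:kant},
\[
\frac12W_2^2(\sfH_t\mu_0,\sfH_{e^\lambda t}\mu_1)\le\int_0^1\Big(\frac{N\lambda^2\tau^2}{4c(\tau)}+\frac{e^{-2K\tau}}2\delta^2\Big)\dd s .
\]
This extends by density to all $\mu_0,\mu_1\in\cD$. Subtract $\delta^2/2$, divide by $t$ and let $t\downarrow0$ to obtain \eqref{eq:C}.
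\end{proof}

\begin{proposition}\label{pr:CBL}
If \eqref{eq:C} holds for $\sfH$ on $(\cD,W_2)$, then the gradient estimate holds.
\end{proposition}
\begin{proof}
By the semigroup property, \eqref{eq:C} holds at every time. Gronwall's lemma gives
\begin{equation}\label{eq:Cint}
W_2^2(\sfH_t\mu,\sfH_{e^\lambda t}\nu)\le e^{-2K\theta(\lambda)t}W_2^2(\mu,\nu)+\frac N2\lambda^2I_{-2K}(\theta(\lambda)t),
\end{equation}
first on $\cD$ and then, by density, on $\mathscr P_2(X)$.

Fix $t>0$, $\lambda\in\R$ and $f\in\Lip_b\cap L^2$. With the representatives of Theorem~\ref{thm:RCD}, $u:=\sfP_tf$ belongs to $\Lip_b\cap\V$. For $\eps>0$ put
\[
t_\eps:=e^{\lambda\eps}t,\qquad\eps':=\eps e^{2K\theta(\lambda\eps)t},\qquad b_\eps:=\frac N4\lambda^2I_{-2K}(\theta(\lambda\eps)t).
\]
Integrate $\sfQ_\eps f(z)\le f(z')+\sfd^2(z,z')/2\eps$ against an optimal coupling of $\sfH_{t_\eps}\delta_x$ and $\sfH_t\delta_y$. Use \eqref{eq:Cint} with $\lambda\eps$ in place of $\lambda$, and minimize over $y$. We get $\sfP_{t_\eps}\sfQ_\eps f\le\sfQ_{\eps'}u+\eps b_\eps$, that is,
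\begin{equation}\label{eq:comm}
\frac{u-\sfQ_{\eps'}u}\eps+\frac{\sfP_{t_\eps}f-\sfP_tf}\eps\le\sfP_{t_\eps}\Big(\frac{f-\sfQ_\eps f}\eps\Big)+b_\eps .
\end{equation}
We integrate against a bounded $\varphi\ge0$ with bounded support and let $\eps\downarrow0$.

The second quotient tends to $\lambda tLu$ in $L^2$. On the right, the definition of $\sfQ_\eps$ and Young's inequality give $0\le(f-\sfQ_\eps f)/\eps\le\frac12\Lip(f)^2$ and $\limsup(f-\sfQ_\eps f)/\eps\le\frac12|\mathrm Df|^2$; also $\sfP_{t_\eps}\varphi\to\sfP_t\varphi$ in $L^1$. For the first quotient, take a Lipschitz cutoff $\chi$ with bounded support, equal to $1$ near the support of $\varphi$. By \eqref{eq:HJ},
\[
\int(u-\sfQ_{\eps'}u)\varphi\dd\mm\ge\frac12\int_0^{\eps'}\!\!\int\Gamma(\chi\sfQ_ru)\varphi\dd\mm\dd r .
\]
As $r\downarrow0$, $\chi\sfQ_ru\to\chi u$ weakly in $\V$, so the inner integral has lower limit at least $\int\Gamma(u)\varphi\dd\mm$. Since $\eps'/\eps\to e^{2Kt}$ and $\varphi$ is arbitrary, \eqref{eq:comm} yields
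\[
\frac{e^{2Kt}}2\Gamma(u)+\lambda tLu\le\frac12\sfP_t(|\mathrm Df|^2)+\frac N4\lambda^2I_{-2K}(t)\qquad\mm\text{-a.e.}
\]
Optimize over rational $\lambda$, and then use \eqref{eq:dense} and the continuity of $\sfP_t:L^2\to D(L)$. This gives \eqref{eq:BL} with $c(t)=t^2/I_{-2K}(t)$.
\end{proof}

\section{Nonlinear diffusion from the heat flow}\label{sec:ND}

In this section $(X,\sfd,\mm)$ is an $\RCD(K,\infty)$ space satisfying $\CD^*(K,N)$. We fix $U\in\DC(N)$ and put $\Lambda:=\inf_{r>0}KP(r)/r$. Multiplying $P$ by a positive constant multiplies $\cU$, $\cA$, $\Lambda$ and the speed of the diffusion by that constant. We may therefore assume $\sfa\le P'\le1$. We extend $P$ to an odd function, and $L$ now denotes the generator of $\sfP_t$ in $L^1$.

\subsection{The implicit Euler scheme}

For $\tau>0$ and $\bar\varrho\in L^1$ consider the equation
\begin{equation}\label{eq:res}
\varrho-\tau Lv=\bar\varrho,\qquad v=P(\varrho).
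\end{equation}
It is equivalent to $v=(1-\sfa\tau L)^{-1}(\sfa\bar\varrho+\beta(v))$, where $\beta(v):=v-\sfa P^{-1}(v)$ satisfies $0\le\beta'\le1-\sfa$. By the contraction principle it has a unique solution $\varrho=:\mathsf R_\tau\bar\varrho$, which is a probability density if $\bar\varrho$ is one. For two solutions we have $|\beta(v_1)-\beta(v_2)|=|v_1-v_2|-\sfa|\varrho_1-\varrho_2|$, so the same equation gives $\|\varrho_1-\varrho_2\|_1\le\|\bar\varrho_1-\bar\varrho_2\|_1$. Thus the densely defined operator $-L\circ P$ is $m$-accretive. By the Crandall--Liggett theorem \cite{CL},
\[
\sfS_t\bar\varrho:=\lim_{n\to\infty}(\mathsf R_{t/n})^n\bar\varrho\qquad\text{in }L^1
\]
defines a strongly continuous semigroup. This is the semigroup of $\partial_t\varrho=LP(\varrho)$ studied in \cite{AMS}.

\begin{lemma}[EVI for one step]\label{le:step}
Let $2|K|\tau<1$, $\bar\mu=\bar\varrho\mm\in\cD$ and $\mu:=(\mathsf R_\tau\bar\varrho)\mm$. Then $\mu\in\cD$, and for all $\nu\in\cD$
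\begin{equation}\label{eq:step}
\frac{W_2^2(\mu,\nu)-W_2^2(\bar\mu,\nu)}{2\tau}\le\cU(\nu)-\cU(\mu)-\frac\Lambda2W_2^2(\mu,\nu).
\end{equation}
\end{lemma}
\begin{proof}
Let $\varrho,v$ be as in \eqref{eq:res}. Since $\sfa\varrho\le v\le\varrho$, we have $v-\tau Lv\le\bar\varrho$, and so
\[
\sfa\varrho\le v\le\int_0^\infty e^{-r}\sfP_{\tau r}\bar\varrho\dd r .
\]
The Lipschitz bound on $\sfH_t$, summed over unit time steps, gives $W_2(\sfH_t\bar\mu,\bar\mu)\le C(1+t)e^{|K|t}$. Hence $\mu$ has finite second moment. Jensen's inequality for $r\log^+r$ shows that it has finite entropy.

We now estimate from both sides the distance to $\nu$ of the probability measures
\[
\alpha_h:=(\varrho-v+\sfP_hv)\mm,\qquad h\ge0 .
\]

\emph{Upper bound.} Let $\pi$ be the optimal plan from $\mu$ to $\nu$. Put $g:=V'(\ell_0)=(v/\varrho)(\gamma_0)\in[\sfa,1]$ and $Z:=\int g\dd\pi$. Let $\tilde\mu_s$ be the marginals of $g\pi/Z$, so that $Z\tilde\mu_0=v\mm$. Transport $(\varrho-v)\mm$ by $(1-g)\pi$, and transport $Z\sfH_h\tilde\mu_0$ optimally to $Z\tilde\mu_1$. This gives
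\[
W_2^2(\alpha_h,\nu)-W_2^2(\mu,\nu)\le Z\big(W_2^2(\sfH_h\tilde\mu_0,\tilde\mu_1)-W_2^2(\tilde\mu_0,\tilde\mu_1)\big).
\]
Apply \eqref{eq:upper} to the heat flow, with $a=1$ and $b=0$. By \eqref{eq:weight} and monotone convergence for difference quotients of convex functions,
\begin{align*}
\limsup_{h\downarrow0}\frac{W_2^2(\alpha_h,\nu)-W_2^2(\mu,\nu)}{2h}
&\le\int g\,\ell'_+(0)\dd\pi=\int(V\circ\ell)'_+(0)\dd\pi\\
&\le\cU(\nu)-\cU(\mu)-\frac\Lambda2W_2^2(\mu,\nu).
\end{align*}
The last step uses $(V\circ\ell)''\ge\Lambda|\dot\gamma|^2$, which follows from \eqref{eq:Vell}.

\emph{Lower bound.} Put $\mathsf M_h:=\frac1h\int_0^h\sfH_r\dd r$ and $\eps:=h/\tau$. From $\sfP_hv-v=\int_0^h\sfP_rLv\dd r$ and \eqref{eq:res} we get
\[
\frac{\alpha_h+\eps\mathsf M_h\bar\mu}{1+\eps}=\frac{\mu+\eps\mathsf M_h\mu}{1+\eps}=:\xi_h .
\]
The function $W_2^2(\cdot,\mu)$ is convex under mixtures. So the second expression and \eqref{eq:small} give $W_2^2(\xi_h,\mu)\le\eps\,o(h)$, that is, $W_2(\xi_h,\mu)=o(h)$. The first expression and the convexity of $W_2^2(\cdot,\nu)$ then give
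\[
(1+\eps)W_2^2(\mu,\nu)\le W_2^2(\alpha_h,\nu)+\eps W_2^2(\bar\mu,\nu)+o(h).
\]
Thus the upper limit estimated above is at least the left-hand side of \eqref{eq:step}.
\end{proof}

\subsection{The weighted evolution variational inequality}

We pass from the discrete inequality to the flow in the manner of \cite[Chapter~4]{AGS}. A second use of Lemma~\ref{le:var} then produces the weighted action.

\begin{theorem}[EVI for nonlinear diffusion]\label{thm:ND}
For every $\bar\mu=\bar\varrho\mm\in\cD$, the curve $\mu_t:=(\sfS_t\bar\varrho)\mm$ is the unique continuous curve in $\cD$ that starts from $\bar\mu$ and satisfies
\begin{equation}\label{eq:wEVI}
\frac12\dplus W_2^2(\mu_t,\nu)+\cU(\mu_t)\le\cU(\nu)-K\cA(\mu_t,\nu)\qquad\text{for all }t\ge0,\ \nu\in\cD .
\end{equation}
Moreover $\bar\mu\mapsto\mu_t$ is $e^{-\Lambda t}$-Lipschitz for $W_2$.
\end{theorem}
\begin{proof}
\emph{A lower bound on $\cU$.} Consider balls centred at $\bar x$ and $R\ge2$. Apply \eqref{eq:CDS} at $s=1/R$ to the normalized restrictions of $\mm$ to $B_1$ and $B_R$. The intermediate measure is concentrated on $B_3$, and $\sigma^{(s)}_\kappa(\delta)\ge se^{-\delta\sqrt{|\kappa|}}$. By H\"older's inequality,
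\[
\mm(B_3)^{1/N}\ge R^{-1}e^{-(R+1)\sqrt{|K|/N}}\,\mm(B_R)^{1/N}.
\]
So $e^{-\psi}\in L^1$ for $\psi:=C\sfd(\cdot,\bar x)$ with $C$ large. Since $U(r)\ge\min\{r\log r,0\}\ge-r\psi-e^{-\psi}$, we obtain
\begin{equation}\label{eq:Ulow}
\cU(\mu)\ge-\int\psi\dd\mu-\|e^{-\psi}\|_1 .
\end{equation}
By Fatou's lemma, the same pointwise bound shows that $\cU$ is lower semicontinuous along sequences that converge in $L^1$ and have bounded second moments.

\emph{The flow is an EVI flow of $\cU$.} Let $\tau=t/n$ with $n$ large, and $\mu^j:=(\mathsf R_\tau^j\bar\varrho)\mm$. As $|\Lambda|\le|K|$, we have $1+\Lambda\tau>0$. Inequality \eqref{eq:step} with $\nu=\mu^{j-1}$ shows that $\cU(\mu^j)$ is nonincreasing in $j$. Multiply the $j$-th instance of \eqref{eq:step} by $\tau(1+\Lambda\tau)^{j-1}$ and sum:
\[
\frac{(1+\Lambda\tau)^n}2W_2^2(\mu^n,\nu)+\tau\sum_{j=0}^{n-1}(1+\Lambda\tau)^j\,\big(\cU(\mu^n)-\cU(\nu)\big)\le\frac12W_2^2(\bar\mu,\nu).
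\]
By \eqref{eq:Ulow} the second moments of $\mu^n$ are bounded. Letting $n\to\infty$ we find that $\mu_t\in\cD$ and
\begin{equation}\label{eq:intEVI}
\frac{e^{\Lambda t}}2W_2^2(\mu_t,\nu)+I_\Lambda(t)\big(\cU(\mu_t)-\cU(\nu)\big)\le\frac12W_2^2(\bar\mu,\nu).
\end{equation}
With $\nu=\bar\mu$, this and \eqref{eq:Ulow} show that $W_2(\mu_t,\bar\mu)$ and $\cU(\mu_t)$ are locally bounded in $t$. Restarting from $\mu_t$ with $\nu=\mu_t$, we get $W_2^2(\mu_{t+h},\mu_t)\le Ch$ locally uniformly, so the curve is continuous. Differentiating \eqref{eq:intEVI} at $t=0$, by lower semicontinuity of $\cU$, gives \eqref{eq:EVI} for $F=\cU$. Finally, $\cU$ is of class $\mathscr C$ along geodesics by Lemma~\ref{le:ell} and \eqref{eq:Vell}.

\emph{The weighted inequality.} Let $E(s)$ be the value of $\cU$ along the geodesic from $\mu_t$ to $\nu$. Apply \eqref{eq:upper} to the nonlinear flow, with $a=1$ and $b=0$. Since $E''\ge K\Theta$ by \eqref{eq:Vell},
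\[
\frac12\dplus W_2^2(\mu_t,\nu)\le E'_+(0)\le E(1)-E(0)-K\int_0^1(1-s)\Theta_s\dd s .
\]
This is \eqref{eq:wEVI}.

\emph{Uniqueness.} We have $K\cA\ge\frac\Lambda2W_2^2$. So any solution of \eqref{eq:wEVI} solves the usual EVI with constant $\Lambda$ for the lower semicontinuous functional $\cU$. Two continuous solutions of the latter satisfy $W_2(\mu_t,\mu_t')\le e^{-\Lambda t}W_2(\mu_0,\mu_0')$ \cite[Section~3]{MS}.
\end{proof}

\section{Equivalence of the curvature-dimension conditions}\label{sec:equiv}

\begin{theorem}[$\BE(K,N)$ is equivalent to $\RCD^*(K,N)$]\label{thm:main}
Let $(X,\sfd,\mm)$ be a metric measure space, $K\in\R$ and $N\in[1,\infty)$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item The metric $\BE(K,N)$ condition holds.
\item $\Ch$ is quadratic and $\CD^*(K,N)$ holds.
\item $\Ch$ is quadratic and the strong $\CD^*(K,N)$ condition holds.
\end{enumerate}
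\end{theorem}
\begin{proof}
By Lemma~\ref{le:Minf} and Theorem~\ref{thm:RCD}, each condition implies $\RCD(K,\infty)$, which we may therefore assume. Then (i) reduces to inequality \eqref{eq:BE}, and (ii) and (iii) agree by Theorem~\ref{thm:RS}.

By Lemma~\ref{le:BL} and Propositions~\ref{pr:BLC} and~\ref{pr:CBL}, inequality \eqref{eq:BE} is equivalent to the contraction estimate \eqref{eq:C} for $\sfH$. By Theorem~\ref{thm:metric}, this estimate is equivalent to [CD2]. By Theorem~\ref{thm:CD}, [CD2] is equivalent to $\CD^*(K,N)$.
\end{proof}

\begin{theorem}[Weighted convexity and nonlinear diffusion]\label{thm:main2}
Conditions {\rm(i)--(iii)} are also equivalent to each of the following.
\begin{enumerate}
\item[\rm(iv)] The space is $\RCD(K,\infty)$, and \eqref{eq:wconv} holds for every $U\in\DC(N)$ along every geodesic in $\cD$.
\item[\rm(v)] The space is strong $\CD(K,\infty)$, and for every $U\in\DC(N)$ each $\bar\mu=\bar\varrho\mm\in\cD$ is the starting point of a continuous curve in $\cD$ satisfying \eqref{eq:wEVI}.
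\end{enumerate}
In this case the curve in {\rm(v)} is unique and equals $(\sfS_t\bar\varrho)\mm$.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:CD} gives (ii)$\Leftrightarrow$(iv). Theorem~\ref{thm:ND} gives (ii)$\Rightarrow$(v) and the last assertion.

Assume (v). For $U(r)=r\log r$ we have $\cA=\frac12W_2^2$, so \eqref{eq:wEVI} is \eqref{eq:EVIK} and the space is $\RCD(K,\infty)$. To obtain \eqref{eq:wconv} we use the argument of \cite{DS}, as in \cite{AMS}. Let $(\mu_s)$ be a geodesic in $\cD$, let $r\in(0,1)$, and let $(\nu_t)$ solve \eqref{eq:wEVI} with $\nu_0=\mu_r$. By the triangle inequality,
\[
(1-r)W_2^2(\nu_t,\mu_0)+rW_2^2(\nu_t,\mu_1)\ge r(1-r)W_2^2(\mu_0,\mu_1),
\]
with equality at $t=0$. Differentiating at $t=0$ and using \eqref{eq:wEVI} twice, we find
\[
\cU(\mu_r)\le(1-r)\cU(\mu_0)+r\,\cU(\mu_1)-K\big((1-r)\cA(\mu_r,\mu_0)+r\cA(\mu_r,\mu_1)\big).
\]
A change of variables gives $\cA(\mu_r,\mu_0)=\int_0^rs\,\Theta_s\dd s$ and $\cA(\mu_r,\mu_1)=\int_r^1(1-s)\Theta_s\dd s$. So the last bracket equals $\int_0^1G(s,r)\Theta_s\dd s$, and (iv) follows.
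\end{proof}

\end{document}
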